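\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Sect}{Sect}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[On noncommutative subordination]{On noncommutative subordination of holomorphic semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study subordination by operator-valued Bernstein functions $\Psi$, that is, by random clocks driven by a Markov process. Let $-A$ generate a sectorially bounded holomorphic $C_0$-semigroup on an arbitrary Banach space. We prove that on the closed right half-plane the resolvent norm of $-\Psi(A)$ is at most a constant times that of $-\Psi(0)$. Hence holomorphy passes from $e^{-t\Psi(0)}$ to $e^{-t\Psi(A)}$, which extends the solution of the Kishimoto--Robinson problem to a noncommutative setting. We also characterize the sectors in which $e^{-t\Psi(A)}$ is bounded for all $A$ of a given angle. As an application, $\Delta_y-m(y)A$ generates a holomorphic semigroup with the angle of $e^{-tA}$ on $L^p(\R^d;X)$, $1\le p<\infty$, for every locally integrable $m\ge0$. Finally, we answer in the negative a question of Gomilko and Tomilov on powers of Bernstein functions.
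\end{abstract}

\maketitle

\section{Introduction}

This paper deals with semigroups obtained by running a holomorphic semigroup on a random clock whose behaviour depends on the state of a second process.

In Bochner's theory the clock has independent increments. Its laws $\mu_t$ are encoded by a Bernstein function $\psi$, and for a bounded $C_0$-semigroup $(e^{-sA})_{s\ge0}$ on a Banach space $X$ one sets
\begin{equation}\label{boch}
e^{-t\psi(\lambda)}=\int_0^\infty e^{-s\lambda}\,\mu_t(ds),\qquad
e^{-t\psi(A)}=\int_0^\infty e^{-sA}\,\mu_t(ds).
\end{equation}
Kishimoto and Robinson \cite{KR} asked whether $e^{-t\psi(A)}$ is holomorphic whenever $e^{-sA}$ is. After partial results in \cite{BBL}, Gomilko and Tomilov \cite{GT1} showed that this is so and that the angle is preserved. Further proofs and extensions were given in \cite{GT2}, \cite{BGT1} and \cite{BGT2}.

Now let the clock $S_t$ be driven by a Markov process $J_t$ on a space $Y$, so that $(J,S)$ is a Markov additive process in the sense of \cite{Ci}. The measures $\mu_t$ then take values in the positive operators on $L^p(Y)$. The first formula in \eqref{boch} defines an operator-valued function $\Psi(\lambda)$, which we call an \emph{operator Bernstein function}. The second one defines an operator $\Psi(A)$ on $L^p(Y;X)$:
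\[
\big(e^{-t\Psi(A)}f\big)(y)=\E_y\big[e^{-S_tA}f(J_t)\big].
\]
A typical example is $\Psi(A)=-\Delta_y+m(y)A$. The values $\Psi(\lambda)$ do not commute with each other in general, so $\Psi(A)$ is out of reach of the scalar functional calculi used in the papers above.

A different line of work concerns positive semigroups. Answering a question of Arendt, Gl\"uck \cite{Gl} proved that a positive semigroup on a Banach lattice is holomorphic if it is dominated by a holomorphic one. This applies to $\Psi(\lambda)$ for $\lambda\ge0$. It does not apply to $\Psi(A)$, since $e^{-t\Psi(A)}$ is not positive, and domination of its modulus is not enough (Remark \ref{sharp}).

Our approach starts from the observation that a typical short increment of the clock is small compared with its total reading. If $e^{-sA}$ is holomorphic, such an increment can be deleted at little cost. This yields an approximate formula for $e^{-t\Psi(A)}$ in terms of $e^{-r\Psi(0)}$, $r\ll t$, and leads to our first main result.

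\begin{thm}\label{T1}
Let $\Psi$ be an operator Bernstein function on $L^p(Y)$, $1\le p<\infty$, and let $-A$ generate a sectorially bounded holomorphic $C_0$-semigroup on a Banach space $X$. Consider $\Psi(0)$ and $\Psi(A)$ on $L^p(Y;X)$.
\begin{itemize}
\item[(i)] If $\re z\ge0$ and $z+\Psi(0)$ is invertible, then so is $z+\Psi(A)$, and
\[
\|(z+\Psi(A))^{-1}\|\le C\,\|(z+\Psi(0))^{-1}\|,
\]
with $C$ independent of $z$.
\item[(ii)] If $(e^{-t\Psi(0)})_{t\ge0}$ is holomorphic, or sectorially bounded and holomorphic, or norm continuous for $t>0$, then $(e^{-t\Psi(A)})_{t\ge0}$ has the same property.
\end{itemize}
\end{thm}

Nothing is assumed about the geometry of $X$, the functional calculus of $A$, or the symmetry of $J$. If $Y$ is a point, one gets a short solution of the Kishimoto--Robinson problem.

In contrast to the scalar case, the angle may shrink, even when $Y$ has three points (Example \ref{three}). The second main result says exactly which angle survives. Lattice boundedness, which appears in it, means boundedness on both $\ell^1$- and $\ell^\infty$-valued functions; see Definition \ref{lb}.

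\begin{thm}\label{T2}
Let $\Psi$ be an operator Bernstein function on $L^p(Y)$, $1\le p<\infty$, and let $\omega\in(0,\pi/2]$, $\phi\in[0,\pi/2)$. The following are equivalent.
\begin{itemize}
\item[(i)] For all $\omega'\in(0,\omega)$ and $\phi'\in(\phi,\pi/2)$ there is $c$ such that, for each $z\in\Sigma_{\pi-\phi'}$, the operators
\[
z(z+\Psi(\lambda))^{-1},\qquad \lambda\in\overline\Sigma_{\omega'},
\]
exist on $L^p(Y)$ and form a lattice bounded family with constant $c$.
\item[(ii)] For every Banach space $X$ and every densely defined sectorial operator $A$ on $X$ of angle less than $\omega$, the operator $\Psi(A)$ on $L^p(Y;X)$ is sectorial of angle $\phi$.
\end{itemize}
\end{thm}

If $Y$ is a point, (i) holds with $\phi=\omega<\pi/2$ because Bernstein functions preserve sectors, and we recover the angle theorem of \cite{GT1}. The condition can also be verified for diffusions.

\begin{thm}\label{T3}
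Let $B=-\operatorname{div}(a\nabla)$ on $\R^d$, where $a$ is real, symmetric, bounded, measurable and uniformly elliptic. Let $(\psi_y)_{y\in\R^d}$ be a measurable family of Bernstein functions such that $y\mapsto\psi_y(1)$ is locally integrable. If $-A$ generates a sectorially bounded holomorphic $C_0$-semigroup of angle $\theta$ on a Banach space $X$, then the Feynman--Kac realization of $-B-\psi_y(A)$ does so on $L^p(\R^d;X)$, with the same $\theta$, for every $p\in[1,\infty)$.
\end{thm}

For instance, $\Delta_y+m(y)\Delta_x$ generates a sectorially bounded holomorphic semigroup of angle $\pi/2$ on $L^1(\R^d\times\R^k)$ for every locally integrable $m\ge0$. Such Gru\v sin operators have been studied for power-like $m$, by heat kernel bounds in \cite{RS} and, for $1<p<\infty$, by multiplier theorems in \cite{MNS}. In Theorem \ref{T3} the coefficient may vanish to infinite order or on a set of positive measure, and $-\Delta_x$ may be replaced by an operator of higher order.

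We also settle the question left open in the Appendix of the arXiv version of \cite{GT1}: is $\psi(z^\alpha)^{1/\alpha}$ a Bernstein function for every Bernstein function $\psi$ and every $\alpha\in(0,1)$? This was known for $\alpha=1/n$ \cite{BBL} and for $\alpha\le1/2$ \cite{GT1}. Theorem \ref{T4} shows that it fails for all $\alpha$ close to $1$. We do not determine the exact set of admissible $\alpha$, and we do not treat the improving property of \cite{GT1} for operator Bernstein functions.

Section \ref{S2} fixes notation, and Section \ref{S3} introduces operator Bernstein functions. The approximate formula is obtained in Section \ref{S4}. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S5}, \ref{S6} and \ref{S7}, respectively. The Appendix contains the counterexample.

\section{Notations and generalities}\label{S2}

All Banach spaces are complex. We write $\C_+=\{z:\re z>0\}$ and $\Sigma_\beta=\{z\ne0:|\arg z|<\beta\}$, with $\Sigma_0=(0,\infty)$. An operator $A$ is sectorial of angle $\omega$, in short $A\in\Sect(\omega)$, if $\sigma(A)\subset\overline\Sigma_\omega$ and $z(z+A)^{-1}$ is bounded on $\Sigma_{\pi-\omega'}$ for each $\omega'\in(\omega,\pi)$.

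A $C_0$-semigroup is \emph{sectorially bounded holomorphic of angle} $\theta\in(0,\pi/2]$ if it extends holomorphically to $\Sigma_\theta$ and is bounded on every smaller sector. This holds for $e^{-sA}$ if and only if $A\in\Sect(\pi/2-\theta)$, and then
\begin{equation}\label{M01}
M_0:=\sup_{s\ge0}\|e^{-sA}\|<\infty,\qquad M_1:=\sup_{s>0}\|sAe^{-sA}\|<\infty.
\end{equation}
A $C_0$-semigroup $e^{-tG}$ is holomorphic if and only if
\begin{equation}\label{crit}
\sup_{\re z>a}\|z(z+G)^{-1}\|<\infty
\end{equation}
for some $a\ge0$. It is sectorially bounded holomorphic if and only if \eqref{crit} holds with $a=0$. For these facts see \cite[Section 3.7]{ABHN}. Integrals of semigroups are understood in the strong sense.

Throughout, $Y$ is a standard Borel space with a $\sigma$-finite measure, $1\le p<\infty$, $L^p=L^p(Y)$ and $\X=L^p(Y;X)$. For $f\in\X$ we put $|f|(y)=\|f(y)\|_X$. Bounded operators on $X$ act on $\X$ pointwise. If $K\in\mathcal L(L^p)$ and $K\otimes I$ extends boundedly to $\X$, the extension is again denoted by $K$. It commutes with the operators coming from $X$. Every positive $K$ extends, and then $|Kf|\le K|f|$.

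\begin{defn}\label{lb}
A family $\mathcal K\subset\mathcal L(L^p)$ is \emph{lattice bounded} with constant $c$ if
\begin{equation}\label{lbe}
\Big\|\sum_j|K_jf_j|\Big\|_p\le c\Big\|\sum_j|f_j|\Big\|_p,\qquad
\Big\|\max_j|K_jf_j|\Big\|_p\le c\Big\|\max_j|f_j|\Big\|_p
\end{equation}
for all finite sequences $K_j\in\mathcal K$ (repetitions allowed) and $f_j\in L^p$.
\end{defn}

This is $R_s$-boundedness for $s=1$ and $s=\infty$ in the sense of \cite{We} and \cite{KU}. It holds if $|Kg|\le P|g|$ for all $K\in\mathcal K$, with one positive operator $P$ of norm at most $c$. We need the following standard extension property.

\begin{lemma}\label{ext}
If $\mathcal K$ is lattice bounded, then its members extend to $\X$, and \eqref{lbe} holds for $f_j\in\X$.
\end{lemma}

\begin{proof}
It suffices to consider simple functions $f_j=\sum_i1_{E_{ji}}x_{ji}$, with $E_{ji}$ disjoint in $i$. Then $|K_jf_j|\le\sum_i|K_j(\|x_{ji}\|1_{E_{ji}})|$, which gives the first inequality. For the second, take functionals $x_l^*$, $l\in\N$, of norm at most one which norm the span of the $x_{ji}$. Then $|K_jf_j|=\sup_l|K_j\langle f_j,x_l^*\rangle|$, and monotone convergence applies.
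\end{proof}

\section{Operator Bernstein functions}\label{S3}

\begin{defn}\label{obf}
Let $\mu_t(y,dy',ds)$, $t\ge0$, be positive kernels from $Y$ to $Y\times[0,\infty)$. Suppose that for every $\lambda\ge0$ the formula
\[
(T_\lambda(t)g)(y)=\int e^{-s\lambda}g(y')\,\mu_t(y,dy',ds)
\]
defines a bounded $C_0$-semigroup on $L^p$, and let $-\Psi(\lambda)$ be its generator. Then $\Psi$ is called an \emph{operator Bernstein function}. We write
\[
T(t)=T_0(t),\qquad M=\sup_{t\ge0}\|T(t)\|.
\]
\end{defn}

The measures $\mu_t(y,\cdot)$ become finite for a.e.\ $y$ after multiplication by a fixed strictly positive function in $L^p$. Apply the semigroup law for $T_\lambda$ to countably many functions and rational $\lambda$, and use the uniqueness of Laplace transforms. It follows that for $t,t'\ge0$ and a.e.\ $y$,
\begin{equation}\label{CK}
\int F\,d\mu_{t+t'}(y,\cdot)=\iint F(y'',s+s')\,\mu_{t'}(y',dy'',ds')\,\mu_t(y,dy',ds)
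\end{equation}
for all measurable $F\ge0$. In the same way, $\mu_0(y,\cdot)=\delta_{(y,0)}$ for a.e.\ $y$.

\begin{prop}\label{gen}
Let $(e^{-sA})_{s\ge0}$ be a $C_0$-semigroup on $X$ bounded by $M_0$. Then
\[
(U(t)f)(y)=\int e^{-sA}f(y')\,\mu_t(y,dy',ds)
\]
defines a $C_0$-semigroup on $\X$ bounded by $M_0M$.
\end{prop}

\begin{proof}
We have $|U(t)f|\le M_0T(t)|f|$, and \eqref{CK} gives the semigroup law. Let $f=g\otimes x$ and $\epsilon>0$. There is $C_\epsilon$ such that $\|e^{-sA}x-x\|\le\epsilon+C_\epsilon(1-e^{-s})$ for all $s\ge0$. Hence
\[
|U(t)f-T(t)f|\le\epsilon T(t)|g|+C_\epsilon(T(t)-T_1(t))|g|.
\]
So $U(t)f\to f$ as $t\to0$. Such $f$ span a dense subspace of $\X$.
\end{proof}

We denote the generator of $U$ by $-\Psi(A)$. Taking $A=\lambda I$ defines $T_\lambda$ and $\Psi(\lambda)$ for $\re\lambda\ge0$, both on $L^p$ and on $\X$. The map $\lambda\mapsto T_\lambda(t)\in\mathcal L(\X)$ is holomorphic in $\C_+$. Writing $T'_\lambda(t)$ for its derivative in $\lambda$, we have
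\begin{equation}\label{der}
|T'_\lambda(t)f|(y)\le\int se^{-s\re\lambda}|f|(y')\,\mu_t(y,dy',ds)=-\big(T'_{\re\lambda}(t)|f|\big)(y).
\end{equation}

\begin{example}
$a)$ If $Y$ is a point, operator Bernstein functions are just Bernstein functions, and $\Psi(A)$ is given by \eqref{boch}.

$b)$ Let $J$ be a Markov process whose transition semigroup is a bounded $C_0$-semigroup on $L^p$. Let $(J,S)$ be a Markov additive process with $S$ nondecreasing, right continuous and $S_0=0$. Then the laws $\mu_t(y,\cdot)$ of $(J_t,S_t)$ define an operator Bernstein function. For example, $S$ may be $\int_0^tm(J_r)\,dr$, a local time of $J$, or a sum of weights attached to the jumps of $J$.
\end{example}

\section{An averaging formula for subordinate semigroups}\label{S4}

In this section and the next, $e^{-sA}$ is sectorially bounded holomorphic, $U(t)=e^{-t\Psi(A)}$, and $K_A:=\max(4M_0,2M_1)$, with $M_0$ and $M_1$ as in \eqref{M01}. The following elementary bound is also the starting point of \cite{GT2}.

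\begin{lemma}\label{incr}
If $s>0$ and $0\le\delta\le s$, then $\|e^{-(s-\delta)A}-e^{-sA}\|\le K_A\delta/s$.
\end{lemma}

\begin{proof}
For $\delta\le s/2$ the norm is at most $M_1\int_{s-\delta}^sd\tau/\tau\le2M_1\delta/s$. For $\delta>s/2$ it is at most $2M_0\le4M_0\delta/s$.
\end{proof}

The next statement shows that the clock can be stopped during a short, randomly placed time interval.

\begin{prop}\label{avg}
For all $r,L>0$,
\begin{equation}\label{avge}
\Big\|U(L+r)-\frac1L\int_0^LU(\sigma)T(r)U(L-\sigma)\,d\sigma\Big\|\le\frac{K_AMr}{L}.
\end{equation}
\end{prop}

\begin{proof}
Put $D(\sigma)=U(\sigma)[T(r)-U(r)]U(L-\sigma)$ for $0\le\sigma\le L$, and $D(\sigma)=0$ for $\sigma>L$. We have to show that $\|\int_0^LD(\sigma)\,d\sigma\|\le K_AMr$. Since
\[
\int_0^LD(\sigma)\,d\sigma=\int_0^r\sum_{j\ge0}D(\sigma+jr)\,d\sigma,
\]
it is enough to bound the last sum by $K_AM$ for each fixed $\sigma\le\min(r,L)$.

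Let $n$ be the number of $j\ge0$ with $\sigma+jr\le L$. Split $[0,L+r]$ into $n+2$ consecutive intervals of lengths
\[
\sigma,\ r,\ \dots,\ r,\ L+r-\sigma-nr.
\]
Compose the corresponding kernels $\mu_t$, keeping the final point $y'$ and all clock increments $s_{-1},s_0,\dots,s_n$. This gives a positive kernel $\pi(y,dy',ds_{-1}\cdots ds_n)$ whose $y'$-marginal is the kernel of $T(L+r)$. Put $s=s_{-1}+\dots+s_n$. By \eqref{CK}, for $f\in\X$, $0\le j\le n-1$ and a.e.\ $y$,
\[
(D(\sigma+jr)f)(y)=\int\big[e^{-(s-s_j)A}-e^{-sA}\big]f(y')\,d\pi(y,\cdot).
\]
The integrand vanishes if $s=0$. If $s>0$, then $\sum_{j=0}^{n-1}s_j/s\le1$, so Lemma \ref{incr} yields
\[
\sum_{j=0}^{n-1}|D(\sigma+jr)f|\le K_A\,T(L+r)|f|.
\]
It remains to take $L^p$-norms.
\end{proof}

\section{Main results: resolvent estimates and holomorphicity}\label{S5}

We prove Theorem \ref{T1} with the explicit constant $C=40K_AM_0^3M^5$.

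\begin{proof}[Proof of Theorem \ref{T1}]
Write $B=\Psi(0)$, $G=\Psi(A)$ and $N=M_0M$, so that $\|U(t)\|\le N$.

(i) Let $\re z\ge0$ and $b=\|(z+B)^{-1}\|$. For $\ell,L>0$ put
\[
Q=\frac1\ell\int_0^\ell e^{-zr}T(r)\,dr,\qquad
W=\frac1\ell\int_L^{L+\ell}e^{-z\tau}U(\tau)\,d\tau.
\]
Since $Q=\ell^{-1}(z+B)^{-1}(I-e^{-z\ell}T(\ell))$, we have $\|Q\|\le2Mb/\ell$. Multiply the operator in \eqref{avge} by $e^{-z(L+r)}$ and average over $r\in(0,\ell)$. This gives
\[
\|W\|\le N^2\|Q\|+\frac{K_AM\ell}{2L}\le\frac{2MN^2b}{\ell}+\frac{K_AM\ell}{2L}.
\]
With $\ell=8MN^2b$ and $L=2K_AM\ell$ we obtain $\|W\|\le1/2$. The operator
\[
V=\frac1\ell\int_L^{L+\ell}\int_0^\tau e^{-z\sigma}U(\sigma)\,d\sigma\,d\tau
\]
commutes with $W$, maps $\X$ into the domain of $G$, and satisfies
\[
(z+G)V=I-W,\qquad V(z+G)\subset I-W,\qquad\|V\|\le N(L+\ell/2).
\]
Hence $z+G$ is invertible, with inverse $V(I-W)^{-1}$, and
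\[
\|(z+G)^{-1}\|\le N(2L+\ell)=8MN^3(4K_AM+1)\,b\le40K_AM_0^3M^5\,b.
\]

(ii) The two assertions on holomorphy follow from (i) and \eqref{crit}. Suppose that $T$ is norm continuous on $(0,\infty)$. Fix $t>0$ and $r\in(0,t/2)$. For $|h|<r$, apply \eqref{avge} with $L=t-r$ to both $r$ and $r+h$. Then
\[
\|U(t+h)-U(t)\|\le N^2\|T(r+h)-T(r)\|+\frac{6K_AMr}{t}.
\]
Let $h\to0$ and then $r\to0$.
\end{proof}

\begin{remark}
Every bounded operator on $L^1(Y)$ extends to $L^1(Y;X)$ with the same norm. So for $p=1$ the hypotheses of Theorem \ref{T1} concern only the scalar semigroup $T$, whatever $X$ is. The same is true for all $p$ if $X$ is a Hilbert space or an $L^p$-space with the same $p$. Note also that (i) transfers any upper bound for the resolvent along $i\R$, such as the polynomial bounds that describe Gevrey regularity or rates of decay.
\end{remark}

\begin{remark}\label{sharp}
For scalar $\psi$ it suffices that $e^{-sA}$ be holomorphic and bounded on $[0,\infty)$, see \cite{GT1}. Here sectorial boundedness cannot be dropped. Take $Y=\N$, $\Psi(\lambda)=\diag(n\lambda)$, $X=\C$ and $A=i$. Then $\Psi(0)=0$ and $|U(t)f|=|f|$, but $\Psi(A)=\diag(in)$ does not generate a holomorphic semigroup. A differential operator $\partial_y^2-yA$ that fails to generate a holomorphic semigroup on $L^1$ is given in \cite[Section 4]{Ex}.
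\end{remark}

\section{Main results: the angle of holomorphy}\label{S6}

We first show that the angles of $\Psi(0)$ and $A$ do not determine that of $\Psi(A)$.

\begin{example}\label{three}
Let $J$ move cyclically on $\{1,2,3\}$ with jump rates $1,1,5$, and let $S_t=4\int_0^t1_{\{1,2\}}(J_r)\,dr$. Then
\[
\det(\Psi(\lambda)-\zeta)=(1+4\lambda-\zeta)^2(5-\zeta)-5.
\]
The eigenvalues of $\Psi(0)$ are $0$ and $(7\pm\sqrt5)/2$, so $\Psi(0)\in\Sect(0)$. The operator $A=1$ on $\C$ belongs to $\Sect(0)$ too. However, the eigenvalues of $\Psi(1)$ satisfy $(5-\zeta)^3=5$, and two of them are not real.
\end{example}

To prove Theorem \ref{T2} we express the resolvent of $\Psi(A)$ through the derivative of the resolvent of $\Psi(\lambda)$. The next lemma is a version of the representation behind the Hardy--Sobolev calculus of \cite{BGT2}.

\begin{lemma}\label{rep}
Let $A$ be densely defined and sectorial of angle less than $\beta<\pi/2$. Let $\Gamma=\partial\Sigma_\beta$ be oriented downwards. There is a bounded continuous function $k:\Gamma\setminus\{0\}\to\mathcal L(X)$ such that
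\begin{equation}\label{repe}
e^{-sA}=I-\int_\Gamma se^{-s\lambda}k(\lambda)\,d\lambda,\qquad s\ge0.
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda\in\Gamma\setminus\{0\}$, let $\gamma_\lambda$ be the half-circle from $-\lambda$ to $\lambda$, centred at $0$, which does not meet $\Sigma_\beta$. Put
\[
\kappa(\lambda)=\int_{\gamma_\lambda}(\zeta-A)^{-1}\,d\zeta.
\]
By sectoriality $\kappa$ is bounded, and $\kappa'(\lambda)=(\lambda-A)^{-1}-(\lambda+A)^{-1}$.

Let $s>0$, and assume first that $A$ is invertible. Then $\kappa(\lambda)\to0$ as $\lambda\to0$, and $\int_\Gamma e^{-s\lambda}(\lambda+A)^{-1}d\lambda=0$ by Cauchy's theorem. Integrating by parts in the contour formula for $e^{-sA}$, we get
\begin{equation}\label{parts}
e^{-sA}=\frac1{2\pi i}\int_\Gamma e^{-s\lambda}\kappa'(\lambda)\,d\lambda=\frac1{2\pi i}\int_\Gamma se^{-s\lambda}\kappa(\lambda)\,d\lambda.
\end{equation}
For general $A$, apply this to $A+\epsilon$. If $\zeta\notin\Sigma_\beta$, then $\zeta-\epsilon\notin\Sigma_\beta$ and $|\zeta-\epsilon|\ge|\zeta|\sin\beta$. So the corresponding functions $\kappa$ are uniformly bounded and converge pointwise as $\epsilon\to0$. Thus the two ends of \eqref{parts} agree for $A$.

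The integral of $se^{-s\lambda}$ over the lower ray of $\Gamma$ equals $1$. Hence \eqref{repe} holds with $k=-\kappa/(2\pi i)$ on the upper ray and $k=I-\kappa/(2\pi i)$ on the lower ray. For $s=0$ it is trivial.
\end{proof}

Assume now that condition (i) of Theorem \ref{T2} holds, and fix $\omega'$, $\phi'$ and $c$ as there. Let $A$ and $\beta<\omega'$ be as in Lemma \ref{rep}. Put
\[
F_z(\lambda)=(z+\Psi(\lambda))^{-1},\qquad z\in\Sigma_{\pi-\phi'},\quad\lambda\in\overline\Sigma_{\omega'}.
\]
These operators act on $\X$ by Lemma \ref{ext}. For $r>0$ let
\[
H(\lambda):=I+(r-z)F_z(\lambda)=\big(I-(r-z)F_r(\lambda)\big)^{-1},
\]
so that $F_z=F_rH=HF_r$. The function $F_r(\lambda)=\int_0^\infty e^{-rt}T_\lambda(t)\,dt$ is holomorphic in $\lambda\in\C_+$ with values in $\mathcal L(\X)$. Therefore $F_z(\lambda)$ is holomorphic in $z$, and jointly holomorphic in $(z,\lambda)\in\Sigma_{\pi-\phi'}\times\Sigma_{\omega'}$. Differentiation in $\lambda$ gives
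\begin{equation}\label{fact}
F_z'(\lambda)=H(\lambda)F_r'(\lambda)H(\lambda).
\end{equation}
The middle factor can be controlled by positivity, and the outer ones by lattice boundedness.

\begin{prop}\label{var}
Let $\Gamma_n=\{\lambda\in\Gamma:1/n\le|\lambda|\le n\}$. For all $n\in\N$ and $z\in\Sigma_{\pi-\phi'}$,
\[
\Big\|\int_{\Gamma_n}k(\lambda)F_z'(\lambda)\,d\lambda\Big\|_{\mathcal L(\X)}\le\frac{2(1+2c)^2M\|k\|_\infty}{|z|\cos\beta}.
\]
\end{prop}

\begin{proof}
Take $r=|z|$ in \eqref{fact}. Then the family $\{H(\lambda)\}$ is lattice bounded with constant $c_1=1+2c$. For $\tau>0$ put $P(\tau)=-F_r'(\tau)$. By \eqref{der}, these are positive operators on $L^p$ which decrease in $\tau$, and
\[
|F_r'(\lambda)f|\le P(\re\lambda)|f|,\qquad f\in\X.
\]
Consider one ray of $\Gamma$, and the points $\lambda_j=j\delta e^{\pm i\beta}$, $j\ge1$, lying in $\Gamma_n$. Since $P$ decreases, and $\int_{\tau_1}^{\tau_2}P(\tau)\,d\tau=F_r(\tau_1)-F_r(\tau_2)\le F_r(0)$, we have
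\[
0\le\delta\sum_jP(\re\lambda_j)\le\frac{F_r(0)}{\cos\beta},\qquad\|F_r(0)\|\le\frac Mr.
\]
Let $f\in\X$ and $h=\max_j|H(\lambda_j)f|$. By Lemma \ref{ext} and the second inequality in \eqref{lbe}, $\|h\|_p\le c_1\|f\|$. By \eqref{fact} and the first inequality in \eqref{lbe},
\begin{align*}
\Big\|\delta\sum_jk(\lambda_j)F_z'(\lambda_j)f\Big\|
&\le c_1\|k\|_\infty\Big\|\delta\sum_j|F_r'(\lambda_j)H(\lambda_j)f|\Big\|_p\\
&\le c_1\|k\|_\infty\Big\|\delta\sum_jP(\re\lambda_j)h\Big\|_p
\le\frac{c_1^2M\|k\|_\infty}{r\cos\beta}\|f\|.
\end{align*}
Let $\delta\to0$ in these Riemann sums, and add the estimates for the two rays.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i)$\Rightarrow$(ii). Given $A$, choose $\beta<\omega'<\omega$ larger than its angle, and fix $\phi'\in(\phi,\pi/2)$. The operators
\[
e_n(s)=I-\int_{\Gamma_n}se^{-s\lambda}k(\lambda)\,d\lambda
\]
are bounded by $1+2\|k\|_\infty/\cos\beta$, and $e_n(s)\to e^{-sA}$ by Lemma \ref{rep}. Integrate $e_n(s)f(y')$ against $\mu_t(y,dy',ds)$. By the theorems of Fubini and Lebesgue,
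\[
T(t)f+\int_{\Gamma_n}k(\lambda)T'_\lambda(t)f\,d\lambda\longrightarrow e^{-t\Psi(A)}f\quad\text{in }\X,
\]
and the left side is bounded uniformly in $n$ and $t$. Taking Laplace transforms in $t$, we get for $z\in\C_+$
\[
R_n(z)f:=F_z(0)f+\int_{\Gamma_n}k(\lambda)F_z'(\lambda)f\,d\lambda\longrightarrow(z+\Psi(A))^{-1}f.
\]
The functions $R_n$ are holomorphic in $\Sigma_{\pi-\phi'}$, and Proposition \ref{var} shows that $\|R_n(z)\|\le C/|z|$ there, with $C$ independent of $n$. By Vitali's theorem, $(z+\Psi(A))^{-1}$ extends holomorphically to $\Sigma_{\pi-\phi'}$ with the same bound. As in \cite{GT1}, we now use that a holomorphic extension of a resolvent to a connected open set is again the resolvent \cite[Proposition B.5]{ABHN}. Since $\phi'$ was arbitrary, $\Psi(A)\in\Sect(\phi)$.

(ii)$\Rightarrow$(i). Fix $\omega'$ and $\phi'$. Taking $X=\C$ and $A=\lambda\in\overline\Sigma_{\omega'}$, we see that the resolvents in (i) exist. Suppose that no constant $c$ works. Then for every $n$ there are $z_n\in\Sigma_{\pi-\phi'}$ and finitely many $\lambda_{n,j}\in\overline\Sigma_{\omega'}$ such that the operators $z_nF_{z_n}(\lambda_{n,j})$ violate one of the inequalities \eqref{lbe} with $c=n$.

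Arrange all $\lambda_{n,j}$, with repetitions, in one sequence $(\lambda_l)$. Let $A=\diag(\lambda_l)$ on $X=\ell^1$ or $X=c_0$. In both cases $A$ is densely defined and belongs to $\Sect(\omega')$. The semigroup $e^{-t\Psi(A)}$ acts on the $l$-th coordinate as $T_{\lambda_l}(t)$, so $(z+\Psi(A))^{-1}$ acts on it as $F_z(\lambda_l)$. By (ii), the operators $z_n(z_n+\Psi(A))^{-1}$ are uniformly bounded on $L^p(Y;\ell^1)$ and on $L^p(Y;c_0)$. This gives both inequalities \eqref{lbe} with a constant independent of $n$, a contradiction.
\end{proof}

\begin{remark}
If $Y$ is finite, lattice boundedness is the same as uniform boundedness, so the angle is determined by the matrices $\Psi(\lambda)$. If $p=1$, the first inequality in \eqref{lbe} holds for every bounded family, and (i) reduces to a maximal inequality.
\end{remark}

\section{Diffusions with operator coefficients}\label{S7}

Let $B$ and $\psi_y$ be as in Theorem \ref{T3}, and let $H_t=e^{t\Delta}$. By Aronson's theorem \cite{Ar}, there are $C,c>0$ such that $0\le e^{-tB}\le CH_{ct}$. Moreover, $e^{-tB}$ is the transition semigroup of a diffusion $J$ with continuous paths, see \cite{St}. Put
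\[
\Phi_t(\lambda)=\int_0^t\psi_{J_r}(\lambda)\,dr.
\]
Lebesgue measure is invariant for $J$, the paths are locally bounded, and $y\mapsto\psi_y(1)$ is locally integrable. Hence, for a.e.\ starting point, $\Phi_t$ is almost surely a Bernstein function. So $e^{-\Phi_t}$ is the Laplace transform of a random subprobability measure $\eta_t$. Define
\[
\mu_t(y,dy',ds)=\E_y[\delta_{J_t}(dy')\,\eta_t(ds)].
\]
Then
\begin{equation}\label{FK}
(T_\lambda(t)g)(y)=\E_y\Big[\exp\Big(-\int_0^t\psi_{J_r}(\lambda)\,dr\Big)g(J_t)\Big]
\end{equation}
is the Schr\"odinger semigroup with potential $y\mapsto\psi_y(\lambda)$. It is contractive on $L^p$, and it is strongly continuous because $\Phi_t(\lambda)\to0$ almost surely as $t\to0$. We thus obtain an operator Bernstein function $\Psi$, with
\[
\big(e^{-t\Psi(A)}f\big)(y)=\E_y\big[e^{-\Phi_t(A)}f(J_t)\big].
\]
The operator $\Psi(A)$ is what we call the Feynman--Kac realization of $B+\psi_y(A)$.

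The extension of Gaussian bounds to complex times is well known, see \cite{Da} and \cite{AtE}. We include the argument because the constants must not depend on the potential.

\begin{lemma}\label{gauss}
Let $0<\omega'<\pi/2$ and $0<\vartheta<\pi/2-\omega'$. There are $C,c>0$ such that for every $\lambda\in\overline\Sigma_{\omega'}$ the semigroup $T_\lambda$ extends holomorphically to $\Sigma_\vartheta$, and
\[
|T_\lambda(\zeta)g|\le CH_{c|\zeta|}|g|,\qquad\zeta\in\Sigma_\vartheta,\quad g\in L^p.
\]
\end{lemma}

\begin{proof}
Let $V(y)=\psi_y(\lambda)$. Bernstein functions preserve sectors \cite[Proposition 3.6]{SSV}, so $V$ takes values in $\overline\Sigma_{\omega'}$. Below, all constants depend only on $B$, $\omega'$ and $\vartheta$.

Suppose first that $V$ is bounded. The numerical range of $B+V$ on $L^2$ lies in $\overline\Sigma_{\omega'}$, so $S(\zeta)=e^{-\zeta(B+V)}$ is contractive on $L^2$ for $\zeta\in\Sigma_{\pi/2-\omega'}$. By the Feynman--Kac formula, $|S(t)g|\le CH_{ct}|g|$ for $t>0$. Fix $\vartheta'\in(\vartheta,\pi/2-\omega')$. There is $c_0>0$ such that $\zeta-2c_0|\zeta|\in\Sigma_{\pi/2-\omega'}$ for all $\zeta\in\Sigma_{\vartheta'}$. With $t=c_0|\zeta|$ we get
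\[
\|S(\zeta)\|_{1\to\infty}\le\|S(t)\|_{2\to\infty}\|S(\zeta-2t)\|_{2\to2}\|S(t)\|_{1\to2}\le C|\zeta|^{-d/2}.
\]
In particular, $S(\zeta)$ has a bounded integral kernel.

Let $g_1,g_2\in L^1\cap L^2$ have unit $L^1$-norm and supports at distance $D$ from each other. The function $u(\zeta)=\zeta^{d/2}\langle S(\zeta)g_1,g_2\rangle$ is holomorphic and bounded by $C$ in $\Sigma_{\vartheta'}$, and $|u(t)|\le Ce^{-c'D^2/t}$ for $t>0$. Given $\zeta_0\in\Sigma_\vartheta$, remove the segment $[|\zeta_0|/4,|\zeta_0|/2]$ from $\Sigma_{\vartheta'}$. By scaling and compactness, the harmonic measure of this segment at $\zeta_0$ is bounded below by a positive constant. The two constants theorem gives $|u(\zeta_0)|\le Ce^{-c''D^2/|\zeta_0|}$. Taking supports in small balls, we obtain the required Gaussian bound for the kernel of $S(\zeta_0)$.

For general $V$, apply this to $V_n=V1_{\{|V|\le n\}}$. For $g\in L^p\cap L^2$, the functions $\zeta\mapsto e^{-\zeta(B+V_n)}g$ are uniformly bounded in $L^p$ on $\Sigma_\vartheta$, and hence holomorphic in $L^p$. By \eqref{FK} and dominated convergence they tend to $T_\lambda(\zeta)g$ for $\zeta>0$. Vitali's theorem completes the proof.
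\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $\omega\in(\pi/2-\theta,\pi/2)$. We verify condition (i) of Theorem \ref{T2} with $\phi=\omega$. Let $\omega'<\omega<\phi'<\pi/2$, and choose
\[
\pi/2-\phi'<\vartheta_0<\vartheta<\pi/2-\omega'.
\]
There is $\epsilon>0$ such that every $z\in\Sigma_{\pi-\phi'}$ satisfies $\re(zw)\ge\epsilon|z|$ for one of the two numbers $w=e^{\pm i\vartheta_0}$. By Lemma \ref{gauss}, for $\lambda\in\overline\Sigma_{\omega'}$,
\[
(z+\Psi(\lambda))^{-1}=w\int_0^\infty e^{-zwt}T_\lambda(wt)\,dt,
\]
and therefore
\[
|z(z+\Psi(\lambda))^{-1}g|\le C|z|\int_0^\infty e^{-\epsilon|z|t}H_{ct}|g|\,dt.
\]
The positive operator on the right does not depend on $\lambda$, and its norm is at most $C/\epsilon$. Thus (i) holds, and $\Psi(A)\in\Sect(\omega)$. Since $\omega>\pi/2-\theta$ was arbitrary, $\Psi(A)\in\Sect(\pi/2-\theta)$.
\end{proof}

\section{Appendix}

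If $\psi$ is a complete Bernstein function, then so is
\[
\psi_\alpha(z):=\psi(z^\alpha)^{1/\alpha},\qquad0<\alpha<1.
\]
This is how preservation of angles was proved for such $\psi$ in \cite{BBL}. As noted in \cite{GT1}, the analogous property for all Bernstein functions would give a simple proof of the scalar theorem. That route is not available.

\begin{thm}\label{T4}
Let $\psi(z)=1-e^{-z}$. There is $\alpha_0<1$ such that $\psi_\alpha$ is not a Bernstein function for any $\alpha\in(\alpha_0,1)$.
\end{thm}

\begin{proof}
The function $\psi_\alpha(z)$ is smooth in $(\alpha,z)\in(0,\infty)^2$. Direct differentiation gives
\[
\chi(z):=-\partial_\alpha\psi_\alpha'(z)\big|_{\alpha=1}=e^{-z}\big[\log(1-e^{-z})+(z-1)\log z\big].
\]
For $n\in\N$ define
\[
P_n(s)=e^{-s}(e^{-s}-e^{-1})^2\big(1-(e^{-s}-e^{-2})^2\big)^n=\sum_{l\ge1}c_le^{-ls},\qquad s\ge0,
\]
where the sum is finite. Put $\Lambda(h)=\sum_lc_lh(l)$, so that $\Lambda$ sends the function $z\mapsto e^{-sz}$ to $P_n(s)$. Since $P_n\ge0$, Bernstein's theorem shows that $\Lambda(h)\ge0$ for every completely monotone $h$. Since $P_n(1)=P_n'(1)=0$, the functional $\Lambda$ annihilates $e^{-z}$ and $ze^{-z}$.

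We use the identities
\begin{gather*}
\log(1-e^{-z})=-\sum_{j\ge1}\frac{e^{-jz}}j,\qquad
\log z=\int_0^\infty\frac{e^{-s}-e^{-sz}}s\,ds,\\
z\log z-z+1=\int_0^\infty\frac{e^{-sz}-e^{-s}+(z-1)se^{-s}}{s^2}\,ds.
\end{gather*}
After multiplication by $e^{-z}$, all terms which are affine in $z$ are annihilated by $\Lambda$. Hence
\[
\Lambda(\chi)=-\sum_{j\ge1}\frac{P_n(1+j)}j+\int_0^\infty P_n(1+s)\Big(\frac1{s^2}+\frac1s\Big)ds.
\]
The sum is at least $P_n(2)=e^{-2}(e^{-2}-e^{-1})^2$, which is positive and independent of $n$. The integral is finite, because $P_n$ has a double zero at $1$ and decays exponentially. It tends to $0$ as $n\to\infty$, since $P_n(s)$ decreases to $0$ for $s\ne2$.

Fix $n$ with $\Lambda(\chi)<0$, and let $q(\alpha)=\Lambda(\psi_\alpha')$. Then $q(1)=\Lambda(e^{-z})=0$ and $q'(1)=-\Lambda(\chi)>0$. So $q(\alpha)<0$ for all $\alpha<1$ sufficiently close to $1$. For these $\alpha$ the function $\psi_\alpha'$ is not completely monotone.
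\end{proof}

\end{document}
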